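\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Geometric formality of sphere bundles and of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fibre products of oriented linear sphere bundles over an odd-dimensional real homology sphere
are geometrically formal, provided the base and the fibres have dimension at least three. This gives geometrically
formal homogeneous spaces whose cohomology has arbitrarily many generators, and which have the homotopy type
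neither of a symmetric space nor of a product. It also shows that the Stiefel manifolds $V_2(\R^{2n})$ and
$V_3(\R^{2n+1})$, $n\geq 3$, are geometrically formal, although no metric invariant under the rotation group is formal.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Riemannian metric on a closed manifold is formal if its harmonic forms make up a subalgebra of the
de Rham algebra, and a manifold carrying such a metric is geometrically formal. The existence question
goes back to Sullivan~\cite{Su}, and the terminology is due to Kotschick~\cite{K}. Compact symmetric spaces,
real homology spheres and their products are geometrically formal. Much of the literature is
devoted to showing that other manifolds, or other metrics, are not; see for example~\cite{AZ,GNO,K,KT0}.

Examples of a different kind were found by Kotschick and Terzi\'c~\cite{KT}. They observed that every invariant metric
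is formal on a compact homogeneous space with the real cohomology of a product of two odd-dimensional spheres.
Their main theorem applies this to the Stiefel manifolds $V_4(\R^{2n+1})$, $V_3(\R^{2n})$, $V_2(\C^n)$ and $V_2(\HH^n)$,
and to $Spin(9)/G_2$ and $Spin(10)/Spin(7)$. It also shows that, low-dimensional cases aside, these spaces do not have the
homotopy types of symmetric spaces, and that most of them do not split as products.

Their argument works because there is only one product of harmonic forms to examine, and this product has top degree.
It says nothing when the cohomology has three or more generators. Nor does it apply to two generators if the one of lower
degree is even, for then the square of its harmonic representative has to vanish at every point.
In the list of known examples drawn up by Amann and Ziller~\cite{AZ}, everything not covered by this argument
either has parallel harmonic forms, or is obtained by taking products and quotients.

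Our aim is to get past both restrictions, the one on the number of generators and the one on their parity.
For homogeneous spaces the outcome is the following:

\begin{thm}\label{t:main}
Each of the following manifolds admits a formal metric:
\begin{enumerate}
\item the real Stiefel manifolds $V_2(\R^{2n})=SO(2n)/SO(2n-2)$ for $n\geq 3$,
\item the real Stiefel manifolds $V_3(\R^{2n+1})=SO(2n+1)/SO(2n-2)$ for $n\geq 3$,
\item the complex Stiefel manifold $V_3(\C^5)=SU(5)/SU(2)$, and
\item for all $k\geq 1$ and all odd $n_1,\ldots,n_k\geq 3$, the spaces
$$
X(n_1,\ldots,n_k)=\frac{Sp(2)\times Sp(n_1)\times\cdots\times Sp(n_k)}{Sp(1)\times Sp(n_1-1)\times\cdots\times Sp(n_k-1)} \ .
$$
\end{enumerate}
With the single exception of $V_2(\R^8)=S^6\times S^7$, they have the homotopy type neither of a symmetric space nor
of a product of two non-contractible spaces.
\end{thm}

In (4) the group $Sp(1)$ is embedded simultaneously in $Sp(2)$, as the matrices $\operatorname{diag}(g,g)$, and in each $Sp(n_i)$,
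as the block complementary to $Sp(n_i-1)$. All these spaces are simply connected. Their real cohomology algebras are those of
$$
S^{2n-2}\times S^{2n-1}\ ,\quad S^{2n-2}\times S^{4n-1}\ ,\quad S^5\times S^7\times S^9\ ,\quad
S^7\times S^{4n_1-1}\times\cdots\times S^{4n_k-1}
$$
respectively. Together with~\cite{KT}, the theorem shows that every real, complex or quaternionic Stiefel manifold with
the real cohomology of a product of two spheres of dimensions $\geq 3$ is geometrically formal.

Unlike the metrics of~\cite{KT}, ours are not constructed to be homogeneous. In cases (1) and (2) no formal metric can be
invariant under the rotation group, see Proposition~\ref{p:inv}. In fact, homogeneity plays no role in our
existence proof. By a real homology sphere we mean a closed connected oriented manifold with the real cohomology of a sphere.
We prove:

\begin{thm}\label{t:bundle}
Let $B,F_1,\ldots,F_k$ be real homology spheres of dimensions $\geq 3$, and let $G$ be a compact connected Lie group acting smoothly
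on each $F_i$. Let $P\to B$ be a principal $G$-bundle whose real characteristic classes of positive degree vanish,
as they always do if $\dim B$ is odd. Then
$$
M=P\times_G(F_1\times\cdots\times F_k)
$$
is geometrically formal.
\end{thm}

All the spaces in the main theorem of~\cite{KT} are of this form, with $k=1$. The nearest earlier statement for
non-homogeneous bundles that we know of is Kotschick's theorem~\cite{K} that a manifold which fibres over the circle and has the real
cohomology of $S^1\times S^q$ is geometrically formal. Its proof uses a flat volume-preserving connection, and a non-trivial
bundle over a simply connected base has no flat connection. We use instead a connection whose curvature is confined to
tubes around submanifolds of codimension two, and we replace the product structure over these tubes by an explicit
model. This plan is modelled on the filling of holes in Thurston's construction of foliations~\cite{Th}; compare also
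Meigniez~\cite{Me}.

The model and the formal metrics are constructed in Section~\ref{s:metric}. In Section~\ref{s:flat} we find the required connections,
which finishes the proof of Theorem~\ref{t:bundle}. Theorem~\ref{t:main} is deduced in Section~\ref{s:at}.
Section~\ref{s:inv} contains the negative result on invariant metrics, and indicates the Stiefel manifolds about which we can say nothing.

\section{Formal metrics on fibre bundles}\label{s:metric}

In this section we prove Theorem~\ref{t:bundle} for bundles admitting a special kind of connection. We begin with the local model.

Let $F$ be a real homology sphere of dimension $q\geq 3$, with a Riemannian metric $g_F$, volume form $\nu$ and Hodge operator $\star$.
Let $K$ be a Killing field on $F$. For a compact interval $J$ consider
$$
Q=J\times S^1\times F \ ,
$$
with coordinates $r$ and $\varphi$ on the first two factors. We put $a=dr\wedge d\varphi$ and orient $Q$ by $a\wedge\nu$.

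Let $\lambda\colon J\to\R$ be a smooth function which is constant near each endpoint. It defines a connection on $Q\to J\times S^1$,
whose horizontal spaces are spanned by $\partial_r$ and $\partial_\varphi+\lambda(r)K$. If $\alpha$ is a covariant tensor along the fibres,
we write $\tilde\alpha$ for its extension to $Q$ which annihilates horizontal vectors. For differential forms this means
$$
\tilde\alpha=\alpha-\lambda\, d\varphi\wedge i_K\alpha \ .
$$
The connection is flat near $\partial Q$, but its holonomies along the two boundary circles are different in general.

\begin{prop}\label{p:model}
For every sufficiently small $\eps>0$ there are a Riemannian metric $g_Q$, a closed $2$-form $x$, a closed $q$-form $y$ and a positive smooth
function $\rho$ on $Q$ such that
$$
|y|=1 \qquad\text{and}\qquad \ast x=\rho\, y
$$
with respect to $g_Q$, and such that near $\partial Q$ we have
\begin{equation}\label{e:bdry}
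x=a\ ,\qquad y=\tilde\nu\ ,\qquad \rho=\eps^{1/2}\ ,\qquad g_Q=\eps^{-1/2}(dr^2+d\varphi^2)+\tilde g_F \ .
\end{equation}
\end{prop}
\begin{proof}
We first write down the forms, and then find the metric by linear algebra.

{\bf 1.} The form $i_K\nu$ is closed, and hence exact because $H^{q-1}(F;\R)=0$. It has a unique coexact primitive, which we
write as $\star\omega$ with $\omega$ an exact $2$-form. Let $\eta$ be the coexact primitive of $\omega$. Thus
$$
d\eta=\omega\ ,\qquad d\star\omega=i_K\nu \ .
$$
By uniqueness, $\omega$ and $\eta$ are invariant under the flow of $K$.

If $\alpha$ is a $K$-invariant form on $F$, then $d\,i_K\alpha=-i_K d\alpha$, and therefore
\begin{equation}\label{e:d}
d\tilde\alpha=\widetilde{d\alpha}-\dot\lambda\, a\wedge i_K\alpha \ ,
\end{equation}
where the dot denotes the derivative in $r$. We define
$$
y=\tilde\nu+\dot\lambda\, a\wedge\star\omega\ ,\qquad x=a+\eps\, d(\dot\lambda\,\tilde\eta) \ .
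$$
Obviously $x$ is closed. The form $y$ is the usual coupling of an equivariant extension of $\nu$ to the connection, and~\eqref{e:d} gives
$$
dy=-\dot\lambda\, a\wedge i_K\nu+\dot\lambda\, a\wedge d\star\omega=0 \ .
$$
With the abbreviations
$$
\Omega=\dot\lambda\,\omega\ ,\qquad \beta=\ddot\lambda\,\eta\ ,\qquad c=1-\eps\,\dot\lambda^2\,\eta(K) \ ,
$$
another application of~\eqref{e:d} shows that
\begin{equation}\label{e:xy}
x=dr\wedge(c\,d\varphi+\eps\tilde\beta)+\eps\,\tilde\Omega\ ,\qquad y=\tilde\nu+a\wedge\widetilde{\star\Omega} \ .
\end{equation}
We take $\eps$ so small that $c>0$.

{\bf 2.} Next we remove the mixed term $dr\wedge\tilde\beta$ by a change of coframe. At each point of $Q$ consider the
inhomogeneous linear equation
\begin{equation}\label{e:u}
c\; i_u\nu=\eps\,(\beta+i_u\Omega)\wedge\star\Omega
\end{equation}
for a vector $u$ tangent to $F$. For $\eps=0$ its linear part is the isomorphism $u\mapsto i_u\nu$. As $Q$ is compact, for small $\eps$
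the equation has a unique solution at every point. These solutions form a smooth vertical vector field $u$, which vanishes near $\partial Q$.

For a covariant tensor $\alpha$ along the fibres let $\alpha'$ be its extension annihilating $\partial_r+u$ and
$\partial_\varphi+\lambda K$. For forms we have
$$
\alpha'=\tilde\alpha-dr\wedge\widetilde{i_u\alpha} \ .
$$
Put
$$
\gamma=\eps\,(\beta+i_u\Omega)\ ,\qquad e=c\,d\varphi+\tilde\gamma\ ,\qquad b=dr\wedge e \ .
$$
Since $c>0$, the cotangent space of $Q$ is the direct sum of the plane spanned by $dr$ and $e$ and of the space of all $\alpha'$ with $\alpha\in T^*F$.
We claim that
\begin{equation}\label{e:normal}
x=b+\eps\,\Omega'\ ,\qquad y=\nu'+c^{-1}\,b\wedge(\star\Omega)' \ .
\end{equation}
The first equation is obtained by substituting $\tilde\Omega=\Omega'+dr\wedge\widetilde{i_u\Omega}$ in~\eqref{e:xy}. The right-hand side of
the second one is
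$$
\tilde\nu+a\wedge\widetilde{\star\Omega}+dr\wedge\bigl(c^{-1}\,\tilde\gamma\wedge\widetilde{\star\Omega}-\widetilde{i_u\nu}\bigr) \ ,
$$
and the bracket vanishes by~\eqref{e:u}.

{\bf 3.} For positive functions $s$ and $t$ on $Q$ consider the metric
$$
g_Q=s\,(dr^2+e^2)+t\,g_F' \ .
$$
The form $b\wedge\nu'=c\,a\wedge\nu$ is positively oriented, and so
$$
\ast b=s^{-1}t^{q/2}\,\nu'\ ,\qquad \ast\Omega'=s\,t^{q/2-2}\,b\wedge(\star\Omega)' \ .
$$
Writing $|\Omega|$ for the length with respect to $g_F$, we obtain from~\eqref{e:normal} that
$$
\ast x=s^{-1}t^{q/2}\Bigl(\nu'+\frac{\eps s^2}{t^2}\,b\wedge(\star\Omega)'\Bigr)\ ,\qquad
|y|^2=t^{-q}\Bigl(1+\frac{t^2}{c^2s^2}\,|\Omega|^2\Bigr) \ .
$$
Now we choose
$$
t=\Bigl(1+\frac{\eps}{c}\,|\Omega|^2\Bigr)^{1/q}\ ,\qquad s=\frac{t}{\sqrt{\eps c}}\ ,\qquad \rho=s^{-1}t^{q/2} \ .
$$
Then $\ast x=\rho\,y$ and $|y|=1$. Near $\partial Q$ we have $c=t=1$, $u=0$ and $e=d\varphi$, which gives~\eqref{e:bdry}.
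\end{proof}

The form $x$ need not have constant length, and its square need not vanish. Both defects will disappear when we multiply $x$ by the volume
form of the remaining directions in the base.

Let $G$ be a compact connected Lie group. For an element $\xi$ of its Lie algebra, the \emph{connection of slope $\xi$} on
the trivial $G$-bundle over $S^1$ is the flat connection whose parallel transport through the angle $\varphi$ is left multiplication by
$\exp(\varphi\xi)$. We use the same name for its pullbacks under projections to $S^1$.

\begin{defn}\label{d:flat}
A principal $G$-bundle $P$ over a closed manifold $B$ is \emph{flat outside tubes} if there are
\begin{itemize}
\item finitely many disjoint embedded tubes $Z_j\times D^2\subset B$, with $Z_j$ closed of codimension two,
\item a trivialization of $P$ over each tube, and
\item a flat connection on $P$ over the complement of the cores $Z_j\times\{0\}$,
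\end{itemize}
such that over $Z_j\times(D^2\setminus\{0\})$ the connection has some constant slope $\xi_j$ in the given trivialization.
\end{defn}

\begin{prop}\label{p:metric}
Let $B,F_1,\ldots,F_k$ be real homology spheres of dimensions $\geq 3$, with $G$ acting smoothly on each $F_i$.
If $P\to B$ is flat outside tubes, then $M=P\times_G(F_1\times\cdots\times F_k)$ is geometrically formal.
\end{prop}
\begin{proof}
Let $p=\dim B$, and fix a $G$-invariant metric on each $F_i$. We regard $M$ as the fibre product of the bundles $E_i=P\times_G F_i$.

Let $(r,\varphi)$ be polar coordinates on the unit disc, and choose disjoint compact intervals $J_1,\ldots,J_k\subset(0,1)$.
Let $\lambda_i\colon[0,1]\to\R$ be a smooth function with $\lambda_i(0)=0$ and $\lambda_i(1)=1$, whose derivative is supported in the interior of $J_i$.
Consider a tube $Z\times D^2$ with slope $\xi$, and let $K_i$ be the Killing field on $F_i$ generated by $\xi$. Over this tube we give $E_i$ the
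connection with horizontal spaces spanned by
$$
TZ\ ,\qquad \partial_r\ ,\qquad \partial_\varphi+\lambda_i(r)K_i \ .
$$
Near the core this is the product connection, and near the boundary of the tube it is the given flat connection.
Doing this for all tubes, we obtain a smooth connection on $E_i$ over all of $B$. It preserves the fibre metrics,
and its curvature is supported in the interiors of the regions
$$
A_i=Z\times J_i\times S^1 \ .
$$
There is one such region for each tube and each $i$, and all of them are pairwise disjoint. Let $g_i$ and $\nu_i$ be the metric and the volume form
along the fibres of $E_i$, extended by zero on horizontal vectors and pulled back to $M$.

Choose $\eps$ so small that Proposition~\ref{p:model} applies to all the triples $(F_i,K_i,\lambda_i)$ that occur. On each $Z$ fix a metric $g_Z$, and choose
a metric $g_B$ on $B$ which equals
$$
\eps^{1/(p-2)}g_Z+\eps^{-1/2}(dr^2+d\varphi^2)
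$$
on all the $A_i$. If $Z$ is suitably oriented, the volume form of $g_B$ on $A_i$ is $\nu_B=\nu_Z\wedge a$.

We now define a metric $g$ and forms $y_0,\ldots,y_k$ on $M$. Over the complement of all the regions $A_i$ we set
\begin{equation}\label{e:out}
g=g_B+g_1+\cdots+g_k\ ,\qquad y_0=\nu_B\ ,\qquad y_l=\nu_l\quad (1\leq l\leq k) \ .
\end{equation}
All the connections are flat there. So $M$ is locally a Riemannian product, and the $y_l$ are the volume forms of its factors.

Over a region $A_i$ we have $E_i=Z\times Q$ with $Q=J_i\times S^1\times F_i$. Using Proposition~\ref{p:model} we set
\begin{equation}\label{e:in}
g=\rho^{2/(p-2)}g_Z+g_Q+\sum_{l\neq i}g_l\ ,\qquad y_0=\nu_Z\wedge x\ ,\qquad y_i=y\ ,\qquad y_l=\nu_l\quad (l\neq 0,i) \ .
\end{equation}
By~\eqref{e:bdry}, the formulas~\eqref{e:out} and~\eqref{e:in} agree near $\partial A_i$. Thus $g$ and the $y_l$ are smooth on $M$.
The forms in~\eqref{e:in} are closed, because $x$ and $y$ are closed and because $E_l$ is flat over $A_i$ for $l\neq i$.

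For $I\subset\{0,\ldots,k\}$ let $y_I$ be the product of the $y_l$ with $l\in I$, and let $I^c$ be the complement of $I$. We claim that
\begin{equation}\label{e:star}
y_l\wedge y_l=0\qquad\text{and}\qquad \ast y_I=\pm\, y_{I^c}
\end{equation}
for all $l$ and all $I$, with a sign depending only on $I$. This is clear where~\eqref{e:out} holds.

Over $A_i$, the form $y_0$ is divisible by the volume form of $Z$, which has positive degree as $p\geq 3$. Hence $y_0\wedge y_0=0$.
If $q=\dim F_i$, then $y\wedge y$ is a form of degree $2q>q+2$ on $Q$, and so $y_i\wedge y_i=0$. The other $y_l$ are decomposable.

To check the second equation over $A_i$, note that the tangent space of $M$ is the orthogonal sum of copies of $TZ$, of $TQ$ and of the $TF_l$ with $l\neq i$. We have
$$
y_0=(\rho\,\nu_Z)\wedge(\rho^{-1}x) \ ,
$$
where $\rho\,\nu_Z$ is the unit volume form of the summand $TZ$, and $\rho^{-1}x$ is a unit form on $TQ$ whose Hodge dual there is $y$.
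Thus, on $TZ\oplus TQ$, the forms $y_0$ and $y_i$ have length one and are Hodge dual to each other up to sign, and their product is the volume form.
The remaining $y_l$ are the unit volume forms of the remaining summands. This proves~\eqref{e:star}.

By~\eqref{e:star}, all the $y_I$ are closed and coclosed, and they span a subalgebra of the de Rham algebra.
They are linearly independent. Indeed, if $y_I$ and $y_{I'}$ have the same degree, then $y_{I'}\wedge y_{I^c}$ vanishes for $I'\neq I$, and is a volume form for $I'=I$.
So we have found $2^{k+1}$ independent harmonic forms. On the other hand, the spectral sequence of $M\to B$, whose coefficients are constant because $G$ is connected,
shows that the Betti numbers of $M$ add up to at most $2^{k+1}$. Therefore the $y_I$ span all harmonic forms, and $g$ is formal.
\end{proof}

\section{Flat connections outside codimension two}\label{s:flat}

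Theorem~\ref{t:bundle} follows from Proposition~\ref{p:metric} and the next statement, in which the base is arbitrary.

\begin{prop}\label{p:flat}
Let $G$ be a compact connected Lie group, and $P$ a principal $G$-bundle over a closed manifold $B$. If the real characteristic classes
of $P$ of positive degree vanish, then $P$ is flat outside tubes.
\end{prop}

We write $G^\delta$ for $G$ with the discrete topology, so that $BG^\delta$ classifies flat $G$-bundles. We need the following known results,
in which $\ell$ is a prime and $\Z_\ell$ is the field with $\ell$ elements.

\smallskip

(A) (Jackowski--McClure--Oliver~\cite[Section~1]{JMO}) There is a finite category $\mathcal R_\ell$, whose objects are orbits $G/H$ and whose morphisms are $G$-maps,
such that the identity component of each $H$ is a torus and the projection
$$
\hocolim_{G/H\in\mathcal R_\ell}\ EG\times_G G/H\longrightarrow BG
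$$
is an isomorphism in homology with coefficients in $\Z_\ell$. One takes for $H$ representatives of the conjugacy classes of $\ell$-stubborn subgroups.

\smallskip

(B) (Milnor~\cite{Mi}) If $H$ is a compact Lie group whose identity component is a torus, then $BH^\delta\to BH$ is an isomorphism in homology with coefficients in $\Z_\ell$.

\smallskip

(C) (Bousfield--Kan~\cite{BK}, Dror--Dwyer--Kan~\cite{DDK}) A $\Z_\ell$-homology isomorphism induces a weak equivalence of $\ell$-completions.
For a simply connected pointed space $Y$, not necessarily of finite type, let $\widehat Y$ be the product of its $\ell$-completions over all primes. This is again simply connected.
Let $\tau Y$ denote the homotopy fibre of the rationalization map of $Y$. Then $\tau Y\to\tau\widehat Y$ is a weak equivalence, because the arithmetic square is homotopy cartesian.

\smallskip

Milnor~\cite{Mi} proved that $BG^\delta\to BG$ is surjective in homology with finite coefficients. The first step below is a version of this on the level of spaces.
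It is in the spirit of the discrete models for $BG$ of Broto, Levi and Oliver~\cite{BLO}.

\begin{proof}[Proof of Proposition~\ref{p:flat}]
{\bf 1.} A $G$-map between orbits is also a map of discrete $G^\delta$-sets. So we can form
$$
W_\ell=\hocolim_{G/H\in\mathcal R_\ell}\ EG^\delta\times_{G^\delta}(G/H)^\delta \ .
$$
This space maps to the homotopy colimit in (A), compatibly with the projections to $BG^\delta$ and to $BG$. On the term indexed by $G/H$ the map is
$BH^\delta\to BH$. By (A) and (B), the composition
\begin{equation}\label{e:W}
W_\ell\longrightarrow BG^\delta\longrightarrow BG
\end{equation}
is therefore a $\Z_\ell$-homology isomorphism.

{\bf 2.} For each $\xi$ in the Lie algebra of $G$ choose a loop $S^1\to BG^\delta$ classifying the connection of slope $\xi$. Choose also an isomorphism of flat bundles
between the pullback of the universal flat $G$-bundle and $S^1\times G$ with this connection. Attach a $2$-cell to $BG^\delta$ along each of these loops, and call the result $Y$.
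The chosen isomorphisms extend the universal flat $G$-bundle over $Y$, by the trivial bundle on each new cell. Let
$$
f\colon Y\longrightarrow BG
$$
classify the extended bundle. As the exponential map of $G$ is surjective, $Y$ is simply connected.

We claim that the classifying map of $P$ factors through $f$ up to homotopy. Let $W$ be the product over all $\ell$ of the $\ell$-completions of the $W_\ell$.
The map~\eqref{e:W} factors through $f$, so we obtain maps
$$
W\longrightarrow\widehat Y\longrightarrow\widehat{BG} \ ,
$$
whose composition is a weak equivalence by (C). The same then holds for $\tau W\to\tau\widehat Y\to\tau\widehat{BG}$. Using (C) once more, we see that
$$
[B,\tau Y]\longrightarrow[B,\tau BG]
$$
is surjective. The rationalization of $BG$ is a product of Eilenberg--MacLane spaces, and the rational characteristic classes of $P$ vanish.
Hence the classifying map of $P$ lifts to $\tau BG$. It then lifts to $\tau Y$, and the claim follows by composing with $\tau Y\to Y$.

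{\bf 3.} Let $h\colon B\to Y$ be a map inducing $P$. Its image meets only finitely many of the new open cells, each of which is an open subset of $Y$.
After a homotopy, $h$ is smooth near the preimages of their centres, and has these centres as regular values. The preimages of small discs around the centres
are then disjoint tubes $Z_j\times D^2$, on which $h$ is the projection to the disc.

There is a self-map of $Y$, homotopic to the identity, which expands each small disc to the whole cell and
retracts the rest of the cell to $BG^\delta$. We compose $h$ with it. Now $h$ maps the complement of the open tubes to $BG^\delta$. On the $j$-th tube it is the projection
to $D^2$ followed by the characteristic map of the cell labelled by some $\xi_j$.

The induced bundle is thus glued from a flat bundle over the complement of the open tubes and from trivial bundles over the tubes. The gluing identifies the flat structure
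over $Z_j\times S^1$ with the connection of slope $\xi_j$, which extends radially over the punctured tube. This gives a smooth bundle which is flat outside tubes.
It is isomorphic to $P$ topologically, and hence smoothly.
\end{proof}

\section{Some algebraic topology of the examples}\label{s:at}

We now prove Theorem~\ref{t:main}. Recall that $V_2(\R^{2n+1})$ is a real homology sphere of dimension $4n-1$.

\begin{prop}\label{p:ex}
The spaces listed in Theorem~\ref{t:main} are geometrically formal.
\end{prop}
\begin{proof}
In each case we exhibit a bundle over an odd-dimensional base to which Theorem~\ref{t:bundle} applies.

Forgetting the last vector of a frame makes $V_2(\R^{2n})$ and $V_3(\R^{2n+1})$ into bundles over $S^{2n-1}$ and $V_2(\R^{2n+1})$ respectively.
In both cases the fibre is $S^{2n-2}$ and the structure group is $SO(2n-1)$.

The manifold $V_3(\C^5)$ is associated with $SU(5)\to S^9$, with fibre $SU(4)/SU(2)$. As an $SU(4)$-space this fibre is $S^5\times S^7$, with the
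product of the actions through $SO(6)$ and on $\C^4$; see~\cite[Section~2]{KT}.

Finally, the subgroup of matrices $\operatorname{diag}(g,g)$ in $Sp(2)=Spin(5)$ is $Spin(3)$. So we have a principal $Sp(1)$-bundle $Sp(2)\to V_2(\R^5)$.
Let $Sp(1)$ act on $S^{4n_i-1}\subset\HH^{n_i}$ by scalar multiplication, which commutes with $Sp(n_i)$. The group $Sp(2)\times\prod Sp(n_i)$ acts transitively on
\begin{equation}\label{e:X}
Sp(2)\times_{Sp(1)}\bigl(S^{4n_1-1}\times\cdots\times S^{4n_k-1}\bigr) \ ,
\end{equation}
with the isotropy group described after Theorem~\ref{t:main}. Thus~\eqref{e:X} is $X(n_1,\ldots,n_k)$.
\end{proof}

\begin{rem}
Theorem~\ref{t:bundle} also applies to the spaces in the main theorem of~\cite{KT}. The manifolds $V_4(\R^{2n+1})$ and $V_3(\R^{2n})$ fibre over $V_2(\R^{2n+1})$ and
$S^{2n-1}$ with fibre $V_2(\R^{2n-1})$, and the others are linear sphere bundles over odd-dimensional spheres. Conversely, for $k=1$ the formality of the spaces in (4) already follows
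from~\cite{KT}.
\end{rem}

Before turning to product decompositions we make a general observation. Suppose that a closed simply connected manifold $M$ is homotopy equivalent to a product $X_1\times X_2$.
The factors are dominated by $M$, so they are simply connected, of CW type, and have finitely generated homology. Let $d_i$ be the top degree of the rational cohomology of $X_i$.
Then $d_1+d_2=\dim M$. Over any other field the top degree for $X_i$ is at least $d_i$, and the two top degrees again add up to $\dim M$. Hence
\begin{equation}\label{e:top}
X_i \text{ has no cohomology above degree } d_i \text{ over any field.}
\end{equation}
In particular, a factor is contractible as soon as it is rationally acyclic, and so also if it is $\Z_2$-acyclic.

\begin{prop}\label{p:prod}
Apart from $V_2(\R^8)$, no space $M$ listed in Theorem~\ref{t:main} is homotopy equivalent to a product of two non-contractible spaces.
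\end{prop}
\begin{proof}
Assume that $M\simeq X_1\times X_2$ with neither factor contractible.

{\bf 1.} In cases (1) and (2) the real Betti numbers of $M$ add up to $4$. So both factors have the rational cohomology of spheres, and we may assume $d_1=2n-2$.
As $X_1$ is $(2n-3)$-connected, \eqref{e:top} shows that $X_1\simeq S^{2n-2}$. The group $\pi_{2n-2}(M)=\Z$ is generated by the fibre $S^{2n-2}$, and so the
projection $M\to X_1$ has degree $\pm1$ on this fibre.

In case (2) we restrict the projection to $V_2(\R^{2n})\subset V_3(\R^{2n+1})$. In both cases we find that the unit tangent bundle $V_2(\R^{2n})\to S^{2n-1}$
is fibre homotopy trivial. By Milnor and Spanier~\cite{MS} this requires an element of Hopf invariant one in $\pi_{4n-1}(S^{2n})$, and by Adams~\cite{Ad} we get $n=4$.
For $V_3(\R^9)$ the operation $Sq^2$ is non-zero on the generator of $H^6$, see~\cite{Bo}. So this generator cannot be pulled back from $S^6$.

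{\bf 2.} In case (3) the $\Z_2$-cohomology is an exterior algebra on generators $z_5$, $z_7$ and $z_9$, with
$$
Sq^4z_5=z_9=Sq^2z_7 \ ,
$$
see~\cite{BS}. As $M$ is $4$-connected, each generator is pulled back from one of the factors. The two relations show that it is the same factor for all three.
The other factor is then $\Z_2$-acyclic, which is a contradiction.

{\bf 3.} In case (4) we also use coefficients in $\Z_2$. The cohomology of $B=V_2(\R^5)$ is the exterior algebra on classes $v$ and $w$ of degrees $3$ and $4$, and the
total Steenrod square is given by
\begin{equation}\label{e:sq1}
Sq\,v=v+w\ ,\qquad Sq\,w=w \ .
\end{equation}
Let $L\to B$ be the quaternionic line bundle with sphere bundle $Sp(2)$. Since $H^4(Sp(2))=0$, the Gysin sequence shows that the total Stiefel--Whitney class of $L$ is $1+w$.

By~\eqref{e:X}, $M$ is the fibre product of the sphere bundles of the Whitney sums $L^{\oplus n_i}$. In degrees $\geq 8$ the coboundary maps the cohomology of such a sphere bundle
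isomorphically to that of the Thom space. Let $z_i$ be the class of degree $4n_i-1\geq 11$ which corresponds to the Thom class. As $n_i$ is odd,
\begin{equation}\label{e:sq2}
Sq\,z_i=(1+w)^{n_i}z_i=z_i+wz_i \ .
\end{equation}
By the Leray--Hirsch theorem, $H^*(M)$ is the exterior algebra on $v,w,z_1,\ldots,z_k$. Let $\mathcal I$ be its ideal of elements of positive degree.
Formulas~\eqref{e:sq1} and~\eqref{e:sq2} imply $Sq^4(\mathcal I^2)\subset\mathcal I^3$.

As $M$ is $2$-connected, we may assume that $v$ is pulled back from $X_1$. Then so are $w$ and $vw$. Let $z\in H^*(X_2)$ be a non-zero class of minimal positive degree $d$.
Then $d>7$, so that $z$ is a linear combination of the $z_i$ modulo $\mathcal I^2$. It follows that
$$
Sq^4z+wz\in\mathcal I^3 \ .
$$
Consider the components in the K\"unneth summand $H^4(X_1)\otimes H^d(X_2)$. The component of $wz$ is non-zero, and that of $Sq^4z\in H^*(X_2)$ is zero.
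The component of any element of $\mathcal I^3$ is also zero. For in a product of three bihomogeneous classes of positive degree with total $X_2$-degree $d$,
two of the classes come from $X_1$, and their degrees add up to at least $6$. This contradiction completes the proof.
\end{proof}

The last assertion of Theorem~\ref{t:main} still to be checked is the following.

\begin{prop}\label{p:sym}
Apart from $V_2(\R^8)$, no space $M$ listed in Theorem~\ref{t:main} is homotopy equivalent to a symmetric space.
\end{prop}
\begin{proof}
A simply connected symmetric space is the product of a contractible space and of irreducible compact ones. By Proposition~\ref{p:prod}, we only have to consider irreducible compact
symmetric spaces. Now $M$ is $2$-connected with vanishing Euler characteristic. By Cartan's classification~\cite{He}, the irreducible compact symmetric spaces
with these two properties are the simply connected simple Lie groups, the odd-dimensional spheres, the spaces $SU(2m)/Sp(m)$, and $E_6/F_4$.
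For each of them the first non-trivial homotopy group is infinite cyclic and lies in odd degree.

In cases (1) and (2) the first non-trivial homotopy group of $M$ lies in even degree, and in case (4) it is $\pi_3(M)=\Z_2$. In case (3) it lies in degree $5$, which
leaves only the spaces $SU(2m)/Sp(m)$. Their dimensions are $5,14,27,\ldots$, whereas $V_3(\C^5)$ has dimension $21$.
\end{proof}

\section{Invariant metrics on real Stiefel manifolds}\label{s:inv}

For the Aloff--Wallach spaces, a generator of even degree prevents the invariant metrics from being formal~\cite{KT,AZ}. We show that the same happens for the first two families in
Theorem~\ref{t:main}. Thus a geometrically formal space $G/H$ need not have a formal $G$-invariant metric.

\begin{prop}\label{p:inv}
Let $m\geq 4$ be even and $k\geq 2$. Then no $SO(m+k)$-invariant metric on $V_k(\R^{m+k})$ is formal.
\end{prop}
\begin{proof}
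The isotropy representation of $SO(m)$ is $\mathfrak{so}(k)\oplus(\R^m\otimes\R^k)$, with trivial action on the first summand. As $\R^m$ is absolutely irreducible,
every invariant inner product is also $O(m)$-invariant. So our metric is invariant under $O(m+k)$.

Let $\zeta$ be the oriented bundle of rank $m$ whose fibre at a frame is its orthogonal complement. Its real Euler class is non-zero, because $\zeta$ restricts to the
tangent bundle on the sphere $S^m$ obtained by varying only the last vector. The square of the Euler class is $p_{m/2}(\zeta)$, which vanishes because $\zeta$ is stably trivial.
It is therefore enough to show that the harmonic representative $\alpha$ of the Euler class satisfies $\alpha\wedge\alpha\neq 0$.

The form $\alpha$ is closed and satisfies $A^*\alpha=\det(A)\,\alpha$ for all $A\in O(m+k)$. We claim that these two properties determine an $m$-form up to a constant factor.
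Write $\R^m\otimes\R^k=U_1\oplus\cdots\oplus U_m$ with $U_j=\R^k$. At the base point, $\alpha$ changes sign under the reflection which is $-1$ on one of the $U_j$ and
the identity on all other summands. Having degree $m$, it must lie in $U_1^*\otimes\cdots\otimes U_m^*$. Its behaviour under permutation matrices says that
this tensor is symmetric, so that it corresponds to a homogeneous polynomial of degree $m$ on $\R^k$.

In particular, $\alpha$ is horizontal for the principal $SO(k)$-bundle from $V_k(\R^{m+k})$ to the Grassmannian of oriented $k$-planes. Being closed, it is invariant under $SO(k)$.
So the polynomial is a multiple of the $m$-th power of the norm, and the claim is proved.

It follows that $\alpha$ is the pullback of the Euler form of the canonical connection on the bundle $\zeta$ over the Grassmannian. The square of this Euler form represents $p_{m/2}(\zeta)$.
We restrict it to the Grassmannian of oriented $2$-planes in $\R^{m+2}$, which is a quadric of complex dimension $m$. There the total Pontryagin class of $\zeta$ is
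$(1+h^2)^{-1}$, where $h$ is the hyperplane class, and so $p_{m/2}(\zeta)=\pm h^m\neq 0$. Hence $\alpha\wedge\alpha$ is a non-zero exact form, and is not harmonic.
\end{proof}

\begin{rem}
It is natural to ask whether all Stiefel manifolds are geometrically formal, and we do not settle this. Among those with the real cohomology of a product of two spheres, the only
one left undecided here is $V_3(\R^5)$. It is an $S^2$-bundle over $V_2(\R^5)$, and for two-dimensional fibres the form $y$ of Proposition~\ref{p:model} need not have square zero.
For $V_3(\C^n)$ with $n\geq 6$, and for longer frames, one would like to iterate Theorem~\ref{t:bundle}. Proposition~\ref{p:flat} holds over any base. However, the proof of
Proposition~\ref{p:metric} uses that the only harmonic form of positive degree on the base is the volume form, which splits off the factor $dr\wedge d\varphi$ along any tube.
\end{rem}

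\bigskip

\end{document}
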